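\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Galg}{\mathbf{G}}
\newcommand{\Balg}{\mathbf{B}}
\newcommand{\Talg}{\mathbf{T}}
\newcommand{\Ualg}{\mathbf{U}}
\newcommand{\Lalg}{\mathbf{L}}
\newcommand{\Palg}{\mathbf{P}}
\newcommand{\Xalg}{\mathbf{X}}
\newcommand{\Calg}{\mathbf{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Cen}{\operatorname{C}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Sp}{\operatorname{Sp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Products of two regular elements in Chevalley groups}
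\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study factorizations of the elements of a Chevalley group into two
regular elements. Let $\Galg$ be a split simple simply-connected group over
a field $K$ with at least three elements. We prove that every non-central
element of $\Galg(K)$ is a product of two regular unipotent elements. More
generally, the semisimple parts of the two regular factors can be prescribed
in a split torus, provided their centralizers are Levi subgroups. The same
holds for the finite Steinberg groups other than the unitary groups of odd
dimension. For split groups over any finite field, we also show that one
factor can be regular with arbitrary invariants, the other lying in a
prescribed coset of a maximal unipotent subgroup, up to conjugacy. The proofs
are uniform. They rest on the Gauss decomposition of Ellers--Gordeev, on a
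minimality argument for the relative position of two Borel subgroups, and on
Steinberg's cross-section.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $G$ be a group with center $Z$ and let $C_1$ and $C_2$ be conjugacy
classes of $G$. It is a classical problem to decide whether the product
$C_1C_2$ contains $G\setminus Z$. For a finite non-abelian simple group,
Thompson conjectured that some class has square equal to $G$. This was proved
by Ellers and Gordeev for the groups of Lie type over fields with more than
eight elements~\cite{EG} and by Larsen and Tiep for all large simple
groups~\cite{LT}. The proof was recently completed by Liao, Wang and
Zhang~\cite{LWZ}. These results exhibit one suitable class in each group.

Here we consider the problem for the largest classes of a Chevalley group,
namely the regular ones. Ellers and Gordeev solved it when both classes are
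regular semisimple and meet a split torus. Over a small field there may be no
such class, whereas regular unipotent elements always exist. The Gauss
decomposition of~\cite{EG} does write every non-central element as a product
of two unipotent elements, but it says nothing about their classes. For
$\GL_n(K)$ with $n\geq 3$ and $|K|\geq 4$, Lev proved that the product of two
regular classes, one of them triangularizable, contains every non-scalar
matrix of the right determinant~\cite{Lev}. Nielsen obtained further results
for $\GL_n(K)$ and for strictly hyperbolic classes of $\Sp_{2n}(K)$
(see~\cite{LWZ} for the statements), and Sheinfeld treated the product of a
primary regular class of $\PGL_n(q)$ with its inverse~\cite{Sh}. For an
arbitrary root system, the covering theorems known to us for non-semisimple
regular classes use more than two factors; see~\cite{GS,GE,Si}. In
particular, as far as we know, it was an open question whether two regular
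unipotent elements suffice.

Let $\Galg$ be a simple simply-connected algebraic group defined over a field
$K$. We assume throughout that $\Galg$ is split or that $K$ is finite. Fix a
maximal torus $\Talg$ inside a Borel subgroup $\Balg$, both defined over $K$,
and let $\Ualg$ be the unipotent radical of $\Balg$. We write $G$, $T$, $B$
and $U$ for the groups of $K$-points. An element of $G$ is \emph{regular} if
its centralizer in $\Galg$ has dimension $\dim\Talg$. We say that $t\in T$ is
\emph{of Levi type} if $\Cen_{\Galg}(t)$ is a Levi subgroup of a parabolic
subgroup defined over $K$. This holds for $t=1$, for every regular $t$, and
for every $t$ if $\Galg=\SL_n$. Our first theorem answers the above question
over every field other than $\F_2$.

\begin{theorem}\label{main}
Suppose that $|K|\geq 3$ and that $\Galg$ is not of type ${}^2A_{2m}$. Let
$t_1,\,t_2\in T$ be of Levi type. Then every non-central element of $G$ is a
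product $x_1x_2$, where $x_i\in G$ is regular and its semisimple part is
$G$-conjugate to $t_i$. In particular, every non-central element of $G$ is a
product of two regular unipotent elements of $G$.
\end{theorem}

In the second theorem, one of the factors need not lie in a Borel subgroup of
$G$. For split $\Galg$ of rank $l$, let $\pi:\Galg\rightarrow\mathbb A^l$ be
the map given by the fundamental characters. It plays the role of the
characteristic polynomial.

\begin{theorem}\label{main2}
Suppose that $K$ is finite and that $\Galg$ is split. Let $a\in K^l$ and
$t\in T$. Then every non-central element of $G$ is a product $xy$, where
$x\in G$ is regular with $\pi(x)=a$ and $y$ is $G$-conjugate to an element of
$tU$.
\end{theorem}

For finite groups, both theorems yield statements on products of two classes.
For instance, the regular unipotent class has square equal to $G$ in the
simple groups of Table~\ref{tab:simple}. We point out that the theorems do
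not settle the problem for every pair of regular classes.
Theorem~\ref{main} leaves out the field $\F_2$, the unitary groups of odd
dimension, the Suzuki and Ree groups, and the semisimple parts which are not
of Levi type. In Theorem~\ref{main2}, the factor $y$ is only known to be
regular when $t$ is; see Remark~\ref{rk:y}.

The article is arranged in the following way. In Section~\ref{sec:reg} we
recall the results of Steinberg and of Ellers--Gordeev that we need. In
Section~\ref{sec:borel} we consider factorizations whose factors lie in two
Borel subgroups which are as close to each other as possible. We show that
such a factorization can be modified so that both factors become regular; see
Proposition~\ref{perturb}. This gives Theorem~\ref{main}. In
Section~\ref{sec:cells} we describe Bruhat cells on which $\pi$ takes all
values (Proposition~\ref{noncrossing}), prove that every non-central class
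meets one of them, and deduce Theorem~\ref{main2}. Finally,
Section~\ref{sec:finite} contains the consequences for conjugacy classes and
for semisimple characters of finite groups.

\section{Regular elements and Gauss decomposition}\label{sec:reg}

In Sections~\ref{sec:reg} to~\ref{sec:finite}, the group $\Galg$ is not of
type ${}^2A_{2m}$. Its relative root system $\Phi$ is then reduced. Write
$\Phi^+$ and $\Delta$ for the positive and the simple roots defined by
$\Balg$, and $N$ for the group of $K$-points of the normalizer of $\Talg$.
Then $(B,N)$ is a BN-pair of $G$, with Weyl group $W=N/T$, simple reflections
$s_\alpha$ and length function $\ell$. We denote by $w_0$ the longest element
of $W$ and by $U^-$ the conjugate of $U$ by $w_0$. For $J\subseteq\Delta$,
let $\Palg_J$ and $\Lalg_J$ be the standard parabolic and Levi subgroups, and
$P_J$ and $L_J$ their groups of $K$-points. We refer to~\cite{BT,Carter} for
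these notions.

The root subgroup $X_\alpha$ of $G$ attached to $\alpha\in\Phi$ is isomorphic
to the additive group of a finite extension of $K$. In particular
\begin{equation}\label{eq:size}
|X_\alpha|\geq|K|.
\end{equation}
For $\alpha\in\Delta$, let $U^\alpha$ be the group generated by the $X_\beta$
with $\beta\in\Phi^+\setminus\{\alpha\}$. It is normal in $P_{\{\alpha\}}$
and $U=X_\alpha\ltimes U^\alpha$. We write
$$c_\alpha:U\rightarrow X_\alpha$$
for the projection, which is a $T$-equivariant homomorphism with kernel
$U^\alpha$.

By~\cite[\S3]{St}, an element $u\in U\cap L_J$ is regular in $\Lalg_J$ if and
only if $c_\alpha(u)\neq1$ for every $\alpha\in J$. Moreover, an element of
$\Galg$ is regular if and only if its unipotent part is regular in the
connected centralizer of its semisimple part.

\begin{lemma}\label{critere}
Let $t\in T$ satisfy $\Cen_{\Galg}(t)=\Lalg_J$ and let $u\in U$ be such that
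$c_\alpha(u)\neq1$ for every $\alpha\in J$. Then $tu$ is regular and its
semisimple part is $U$-conjugate to $t$.
\end{lemma}

\begin{proof}
Let $V$ be the group of $K$-points of the unipotent radical of $\Palg_J$.
Write $u=u_Jv$ with $u_J\in U\cap L_J$ and $v\in V$, and put $x=tu_J$. This
is the Jordan decomposition of $x$. Since $c_\alpha(u_J)=c_\alpha(u)$ for
$\alpha\in J$, the element $x$ is regular. It is therefore enough to prove
that $xv$ is $V$-conjugate to $x$.

Let $V_i$ be generated by the $X_\beta$ such that the coefficients of $\beta$
on $\Delta\setminus J$ have sum at least $i$. This is a central series of $V$
and $L_J$ acts linearly on the $K$-vector space $V_i/V_{i+1}$. The
eigenvalues of $x$ on this space are values at $t$ of roots of $\Galg$ which
are not roots of $\Lalg_J$, so they differ from $1$. Hence $x^{-1}-1$ is
bijective on $V_i/V_{i+1}$, and every element of $xV_i$ is $V_i$-conjugate to
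an element of $xV_{i+1}$. We conclude by induction on $i$.
\end{proof}

We will use two known theorems. The first one is the Gauss decomposition with
prescribed semisimple part; see~\cite{EG,CEG}.

\begin{theorem}[Ellers--Gordeev]\label{gauss}
Let $g\in G$ be non-central and let $h\in T$. Then $g$ is $G$-conjugate to an
element of $UhU^-$.
\end{theorem}

The second one is~\cite[1.4, 7.9]{St}.

\begin{theorem}[Steinberg]\label{section}
Let $\mathbf H$ be a simply-connected semisimple group over an algebraically
closed field, with simple roots $\alpha_1,\ldots,\alpha_r$ in any order and
corresponding root subgroups $\Xalg_{\alpha_i}$. Let $n_i$ be any
representative of $s_{\alpha_i}$. Then the variety
$\Xalg_{\alpha_1}n_1\cdots\Xalg_{\alpha_r}n_r$ consists of regular elements
and meets every regular class of $\mathbf H$ in exactly one point. The
fundamental characters map it isomorphically onto $\mathbb A^r$.
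\end{theorem}

\section{Factors lying in Borel subgroups}\label{sec:borel}

\subsection{Factorizations of minimal length}
Fix $t_1,\,t_2\in T$ of Levi type. A parabolic subgroup defined over $K$ and
containing $\Talg$ is $N$-conjugate to a standard one. After replacing each
$t_i$ by an $N$-conjugate, we can thus suppose that
$$\Cen_{\Galg}(t_1)=\Lalg_{J_1}\quad\textrm{and}\quad
\Cen_{\Galg}(t_2)=\Lalg_{J_2}$$
for some $J_1,\,J_2\subseteq\Delta$. For $w\in W$ with representative
$n\in N$, we set
$$Y_w=t_1U\cdot n(t_2U)n^{-1}.$$
This set does not depend on $n$, because $T$ normalizes $t_2U$.

Let $g\in G$ be non-central. We have $Y_{w_0}=UhU^-$ with
$h=t_1\cdot{}^{w_0}t_2$, so the class of $g$ meets $Y_{w_0}$ by
Theorem~\ref{gauss}. We choose $w\in W$ \emph{of minimal length} such that
the class of $g$ meets $Y_w$, and a representative $n$ of $w$. Replacing $g$
by a conjugate, we write
\begin{equation}\label{eq:fact}
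g=t_1u_1\cdot n(t_2u_2)n^{-1}\qquad\textrm{with }u_1,\,u_2\in U.
\end{equation}

\begin{lemma}\label{descent}
In Equation~(\ref{eq:fact}), the following holds.
\begin{enumerate}
\item If $\alpha\in J_1$ and $w^{-1}(\alpha)<0$, then $c_\alpha(u_1)\neq1$.
\item If $\alpha\in J_2$ and $w(\alpha)<0$, then $c_\alpha(u_2)\neq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m\in N$ be a representative of $s_\alpha$. It normalizes $U^\alpha$. If
$\alpha\in J_i$, then $m$ lies in $L_{J_i}$ and commutes with $t_i$, so it
normalizes the coset $t_iU^\alpha$.

Suppose that $\alpha\in J_1$ and $c_\alpha(u_1)=1$. Then
$m(t_1u_1)m^{-1}\in t_1U$, which gives $mgm^{-1}\in Y_{s_\alpha w}$. By
minimality we have $\ell(s_\alpha w)>\ell(w)$, that is $w^{-1}(\alpha)>0$.

Suppose that $\alpha\in J_2$ and $c_\alpha(u_2)=1$. Then
$t_2u_2\in m(t_2U)m^{-1}$, which gives $g\in Y_{ws_\alpha}$. By minimality we
have $\ell(ws_\alpha)>\ell(w)$, that is $w(\alpha)>0$.
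\end{proof}

\subsection{Making both factors regular}
The coordinates of $u_1$ and $u_2$ not covered by Lemma~\ref{descent} belong
to root subgroups which lie in both $U$ and $nUn^{-1}$. An element of such a
subgroup can be transferred from one factor to the other.

\begin{proposition}\label{perturb}
Suppose that $|K|\geq3$. Then $u_1$ and $u_2$ can be chosen in
Equation~(\ref{eq:fact}) such that $c_\alpha(u_i)\neq1$ for every
$\alpha\in J_i$ and $i=1,2$.
\end{proposition}

\begin{proof}
Start from any $u_1$ and $u_2$ satisfying Equation~(\ref{eq:fact}), and put
$$A_1=J_1\cap w(\Phi^+),\qquad A_2=w(J_2)\cap\Phi^+,\qquad A=A_1\cup A_2.$$
Note that $A\subseteq\Phi^+\cap w(\Phi^+)$. For every $\beta\in A$, we choose
$z_\beta\in X_\beta$ such that
\begin{equation}\label{eq:choice}
\begin{array}{ll}
z_\beta\neq c_\beta(u_1)^{-1}&\textrm{if }\beta\in A_1,\\[2pt]
z_\beta\neq n\,c_{w^{-1}(\beta)}(u_2)\,n^{-1}&\textrm{if }\beta\in A_2.
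\end{array}
\end{equation}
At most two elements of $X_\beta$ are excluded, so this is possible
by~(\ref{eq:size}). Let $z$ be the product of the $z_\beta$ in some order.
Then both $z$ and $z'=n^{-1}z^{-1}n$ lie in $U$, and
$$g=t_1u_1z\cdot z^{-1}n(t_2u_2)n^{-1}=t_1u_1'\cdot n(t_2u_2')n^{-1},$$
where $u_1'=u_1z$ and $u_2'=(t_2^{-1}z't_2)u_2$.

Let $\alpha\in J_1$. If $w^{-1}(\alpha)>0$, then $\alpha\in A_1$ and
$c_\alpha(u_1')=c_\alpha(u_1)z_\alpha$, which is non-trivial
by~(\ref{eq:choice}). Otherwise $\alpha\notin A$. Then
$c_\alpha(u_1')=c_\alpha(u_1)$, which is non-trivial by Lemma~\ref{descent}.

Let $\alpha\in J_2$. Since $t_2$ centralizes $X_\alpha$, we have
$c_\alpha(u_2')=c_\alpha(z')c_\alpha(u_2)$. If $w(\alpha)>0$, then
$w(\alpha)\in A_2$ and $c_\alpha(z')=n^{-1}z_{w(\alpha)}^{-1}n$, so
$c_\alpha(u_2')\neq1$ by~(\ref{eq:choice}). Otherwise $w(\alpha)\notin A$.
Then $c_\alpha(z')=1$ and Lemma~\ref{descent} applies again. Hence $u_1'$ and
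$u_2'$ have the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $u_1$ and $u_2$ as in Proposition~\ref{perturb}. By
Lemma~\ref{critere}, the two factors in Equation~(\ref{eq:fact}) are regular,
and their semisimple parts are $G$-conjugate to $t_1$ and $t_2$.
\end{proof}

\begin{remark}
The condition $|K|\geq3$ cannot simply be dropped: in $\SL_2(\F_2)$, a
transvection is not a product of two transvections. For $K=\F_2$, the proof
still works if we impose only one of the two lines of~(\ref{eq:choice}).
Hence either one of the two factors can be made regular. We do not know
whether Theorem~\ref{main} holds over $\F_2$ for all groups of rank at
least~$2$.
\end{remark}

\section{Factors with arbitrary invariants}\label{sec:cells}

In this section, $K$ is finite and $\Galg$ is split. We identify $\Delta$ with
the set of nodes of the Dynkin diagram.

\subsection{Full words}
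Let $\omega=(\alpha_1,\ldots,\alpha_r)$ be a word in the alphabet $\Delta$. A
\emph{set of type $\omega$} is a subset of $G$ of the form
$$Un_1Un_2U\cdots Un_rU,$$
where $n_i\in N$ is any representative of $s_{\alpha_i}$. We say that
$\omega$ is \emph{full} if, for every $a\in K^l$, every set of type $\omega$
contains a regular element $x$ with $\pi(x)=a$. Recall that, for
$n,\,n'\in N$ with images $w,\,w'\in W$, one has
\begin{equation}\label{eq:add}
UnUn'U=Unn'U\qquad\textrm{if }\ell(ww')=\ell(w)+\ell(w').
\end{equation}

We use the following \emph{moves} on words:
\begin{enumerate}
\item[(M1)] permute the letters cyclically;
\item[(M2)] replace $\alpha\beta$ by $\beta\alpha$ if $\alpha\neq\beta$ are
not joined, or $\alpha\beta\alpha$ by $\beta\alpha\beta$ if they are joined by
a simple bond;
\item[(M3)] replace $\alpha\alpha$ by $\alpha$.
\end{enumerate}
These are the usual reductions for traces on Hecke algebras~\cite{GP}.
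Reductions of this kind, and cells of Coxeter elements, were applied to
conjugacy classes in~\cite{CEG,EGcells}.

\begin{lemma}\label{moves}
If $\omega$ can be transformed by moves into a word containing every element
of $\Delta$ exactly once, then $\omega$ is full.
\end{lemma}

\begin{proof}
Suppose first that $\omega$ contains every letter exactly once. A set of type
$\omega$ contains the $K$-points of the variety
$\Xalg_{\alpha_1}n_1\cdots\Xalg_{\alpha_l}n_l$. By Theorem~\ref{section},
this variety consists of regular elements and $\pi$ maps it isomorphically
onto $\mathbb A^l$. As the variety and $\pi$ are defined over $K$, the word
$\omega$ is full.

Now let $\omega'$ be obtained from $\omega$ by one move, and let $S$ be a set
of type $\omega$. It suffices to find a set $S'$ of type $\omega'$ all of
whose elements are conjugate to elements of $S$. For (M1), this follows from
the fact that $xy$ and $yx$ are conjugate. For (M2),
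Equation~(\ref{eq:add}) shows that $S$ itself is of type $\omega'$. For (M3),
let $n_1$ and $n_2$ represent $s_\alpha$ and let $1\neq u\in X_\alpha$. Then
$n_1un_2$ lies in $X_{-\alpha}T\setminus T$, hence in $Bs_\alpha B$. It
follows that $Un_1Un_2U$ contains $UnU$ for some representative $n$ of
$s_\alpha$, and $S$ contains a set of type $\omega'$.
\end{proof}

\begin{proposition}\label{noncrossing}
Let $\omega$ be a word in which every element of $\Delta$ occurs once or
twice. Suppose that no two distinct letters occur in the order
$\alpha\cdots\beta\cdots\alpha\cdots\beta$. Then $\omega$ is full.
\end{proposition}

\begin{proof}
Thanks to (M1), we regard words as written on a circle. A letter which occurs
twice cuts the circle into two arcs. We call \emph{tail} of a node $\alpha$ a
sequence of nodes $\delta_1,\ldots,\delta_m$ such that
$\alpha,\delta_1,\ldots,\delta_m$ is a chain with simple bonds, and such that
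the $\delta_i$ have no neighbor outside this chain.

We first prove the following claim, for an arbitrary word. \emph{Suppose that
$\alpha$ occurs twice. Suppose also that one of its arcs either contains no
neighbor of $\alpha$, or contains just one, which is the first node of a tail
of $\alpha$ whose letters all occur once in the word. Then moves transform the
word so that $\alpha$ and the letters of this tail occur once, the cyclic
order of the other letters being unchanged.}

If the arc contains no neighbor, we bring the two letters $\alpha$ together by
(M2) and apply (M3). Otherwise we argue by induction on the length $m$ of the
tail. We move the two letters $\alpha$ along the arc until they are next to
$\delta_1$, and replace $\alpha\delta_1\alpha$ by $\delta_1\alpha\delta_1$.
Now $\alpha$ occurs once and $\delta_1$ occurs twice. Consider the arc of
$\delta_1$ not containing $\alpha$. It contains no neighbor of $\delta_1$ if
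$m=1$, and only $\delta_2$ if $m>1$. Since $\delta_2,\ldots,\delta_m$ is a
tail of $\delta_1$, the claim follows.

Define the \emph{core} of the diagram to be the branch node in types $D$ and
$E$, the two ends of the multiple bond in types $B$, $C$, $F$ and $G$, and one
end node in type $A$. We treat the nodes by decreasing distance to the core,
and arrange that each node occurs once after it has been treated. By the
claim, the letters which still occur twice will keep their cyclic order, so
the hypothesis on $\omega$ is preserved.

Let $\alpha$ be the next node, and suppose that it occurs twice. If $\alpha$
is not a branch node, then the nodes lying beyond it, seen from the core, form
a (possibly empty) tail of $\alpha$ which has already been treated. Outside
this tail, $\alpha$ has at most one neighbor $\beta$. By hypothesis, all
occurrences of $\beta$ lie in one arc of $\alpha$, and the claim applies to
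the other arc. If $\alpha$ is the branch node, then it has three tails, which
have already been treated. One of its two arcs contains at most one of its
three neighbors, and the claim applies to that arc.

At the end every letter occurs once, and we conclude with Lemma~\ref{moves}.
\end{proof}

\subsection{Bruhat cells meeting a given class}
For $J\subseteq\Delta$, a \emph{Coxeter element of $J$} is a product of the
$s_\alpha$ with $\alpha\in J$, each taken once, in some order.

\begin{lemma}\label{coxeter}
Let $g\in G$ be non-central. Then there are a non-empty subset $J$ of $\Delta$
and a Coxeter element $c$ of $J$ such that the class of $g$ meets $BcB$.
\end{lemma}

\begin{proof}
Replacing $g$ by a conjugate, we suppose that $g\in P_J$, with $J$ minimal
such that $P_J$ meets the class of $g$.

Suppose first that $J$ is empty, and that the class of $g$ meets no cell
$Bs_\alpha B$. Since $P_{\{\alpha\}}=B\cup Bs_\alpha B$, the non-empty set
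$\{h\in G\mid h^{-1}gh\in B\}$ is stable under right multiplication by every
$P_{\{\alpha\}}$. These subgroups generate $G$, so $g$ lies in all conjugates
of $B$. Then $g$ is central, a contradiction. Hence the lemma holds with some
$c=s_\alpha$.

Suppose now that $J$ is non-empty. Put $\Lalg=\Lalg_J$ and let $x$ be the
image of $g$ in $L_J$. By minimality, $x$ lies in no proper parabolic subgroup
of $\Lalg$ defined over $K$. Let $x=su$ be its Jordan decomposition and put
$\Calg=\Cen_{\Lalg}(s)$. This group is connected, because the derived subgroup
$\Lalg'$ is simply-connected~\cite[8.1]{StEnd}. As $K$ is finite, $u$ lies in
a Borel subgroup of $\Calg$ defined over $K$. If $\Calg$ is not a torus, this
Borel subgroup is attached to a non-central cocharacter of $\Calg$ defined
over $K$. The parabolic subgroup of $\Lalg$ attached to the same cocharacter
is then proper and contains $x$, which is impossible. Thus $\Calg$ is a torus
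and $x$ is regular semisimple in $\Lalg$.

Write $J=\{\alpha_1,\ldots,\alpha_r\}$ and choose representatives
$n_i\in N\cap\Lalg'$ of the $s_{\alpha_i}$. Choose $h\in T$ with
$x\in\Lalg'h$, and set
$$\Sigma=\Xalg_{\alpha_1}n_1\cdots\Xalg_{\alpha_r}n_rh.$$
Over $\overline K$, the element $h$ is the product of an element of
$\Talg\cap\Lalg'$ and of a central element of $\Lalg$. Theorem~\ref{section},
applied to $\Lalg'$, therefore shows that $\Sigma$ meets the $\Lalg$-class of
$x$ in exactly one point $x'$. Both $\Sigma$ and this class are defined over
$K$, so $x'\in L_J$. As $\Calg$ is connected, Lang's theorem implies that $x$
and $x'$ are conjugate in $L_J$. Hence $g$ is conjugate to an element of
$x'U$, and this set is contained in $Bs_{\alpha_1}\cdots s_{\alpha_r}B$.
\end{proof}

\begin{proposition}\label{cell}
Let $g\in G$ be non-central. Then the class of $g$ meets a cell $BwB$ such
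that some reduced word for $w$ is full.
\end{proposition}

\begin{proof}
Let $J$ and $c$ be as in Lemma~\ref{coxeter}. The diagram is connected and $J$
is non-empty. We can thus write
$\Delta\setminus J=\{\beta_1,\ldots,\beta_k\}$ in such a way that $\beta_i$
has a neighbor in $I_{i-1}=J\cup\{\beta_1,\ldots,\beta_{i-1}\}$. Put $v_0=c$
and $v_i=s_{\beta_i}v_{i-1}s_{\beta_i}$. We show by induction that
$\ell(v_i)=\ell(v_{i-1})+2$, that $v_i$ has support $I_i$, and that the class
of $g$ meets $Bv_iB$.

Write $v=v_{i-1}$, $\beta=\beta_i$ and $s=s_\beta$. Since $\beta$ is not in
the support $I_{i-1}$ of $v$, we have $\ell(sv)=\ell(vs)=\ell(v)+1$. By the
exchange condition, either $\ell(svs)=\ell(v)+2$ or $svs=v$. In the second
case $v$ fixes $\beta$. However, $-\beta$ is dominant for the parabolic
subgroup of $W$ of type $I_{i-1}$. Its stabilizer in this subgroup is then
generated by the $s_\alpha$ with $\alpha\in I_{i-1}$ orthogonal to $\beta$.
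As $v$ has support $I_{i-1}$ and $\beta$ has a neighbor there, $v$ does not
fix $\beta$. So $\ell(svs)=\ell(v)+2$ and $svs$ has support $I_i$. Conjugation
by a representative of $s$ maps $BvB$ into $BsB\cdot BvB\cdot BsB=BsvsB$,
which completes the induction.

The element $w=v_k$ has the reduced word
$\beta_k\cdots\beta_1\,\alpha_1\cdots\alpha_r\,\beta_1\cdots\beta_k$, where
$\alpha_1\cdots\alpha_r$ is a reduced word for $c$. This word is full by
Proposition~\ref{noncrossing}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Let $g\in G$ be non-central and let $w$ be as in Proposition~\ref{cell}. Up to
conjugation, $g\in UnU$ for some representative $n$ of $w$. Conjugating by an
element of $U$, we can suppose that $g\in nU$. The element $nt^{-1}$ also
represents $w$. By Equation~(\ref{eq:add}), $Unt^{-1}U$ is a set of type
$\omega$ for every reduced word $\omega$ for $w$. Hence it contains a regular
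element $x$ with $\pi(x)=a$. Conjugating $x$ by an element of $U$, we can
suppose that $x\in nt^{-1}U$. Then $y=x^{-1}g$ lies in $tU$, as required.
\end{proof}

\begin{remark}\label{rk:y}
One cannot always take $y$ regular in Theorem~\ref{main2}. Let $G=\SL_2(K)$,
let $g$ have irreducible characteristic polynomial, and take $t=1$ and
$a=\pi(g)$. If $y$ is a transvection and $x$ has the same trace as $xy$, then
$x$ stabilizes the line fixed by $y$. This is impossible when $\pi(x)=a$.
\end{remark}

\section{Results on finite groups}\label{sec:finite}

We now suppose that $K=\F_q$ has characteristic $p$. We write $\widetilde G$
for the group of $K$-points of the adjoint group of $\Galg$. It acts on $G$ by
conjugation.

\begin{corollary}\label{classes}
The product $C_1C_2$ contains every non-central element of $G$ in each of the
following cases.
\begin{enumerate}
\item $q\geq3$ and, for $i=1,2$, the set $C_i$ is the $\widetilde G$-orbit of
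a regular element whose semisimple part $t_i\in T$ is of Levi type, the prime
$p$ being good for $\Cen_{\Galg}(t_i)$.
\item $\Galg$ is split, $C_1$ is any regular semisimple class of $G$, and
$C_2$ is the class of a regular element of $T$.
\end{enumerate}
\end{corollary}

\begin{proof}
In the first case, the image of $\Cen_{\Galg}(t_i)$ in the adjoint group is a
Levi subgroup, so it has connected center. Since $p$ is good for it, its
rational regular unipotent elements form a single rational
class~\cite[Chapter~14]{DM}. Therefore $C_i$ contains every regular element of
$G$ whose semisimple part is $G$-conjugate to $t_i$, and Theorem~\ref{main}
applies.

In the second case, let $a$ be the value of $\pi$ on $C_1$ and let
$t\in C_2\cap T$. By Theorem~\ref{section}, a regular element $x\in G$ with
$\pi(x)=a$ is $\Galg$-conjugate to the elements of $C_1$. Their centralizers
are connected, so $x\in C_1$ by Lang's theorem. Moreover $tU\subseteq C_2$ by
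Lemma~\ref{critere}. Now Theorem~\ref{main2} applies.
\end{proof}

\begin{remark}
In the first case, $\widetilde G$-orbits cannot in general be replaced by
$G$-classes. For $q$ odd, the product of two conjugates of
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ in $\SL_2(q)$ has
trace $2-b^2$ for some $b\in\F_q$.
\end{remark}

If $p$ is good for $\Galg$ and $G$ has trivial center, then the regular
unipotent elements of $G$ form a single class~\cite[Chapter~14]{DM}. This
class is stable under inversion, so its square contains $1$. With
Theorem~\ref{main} we obtain the following result.

\begin{corollary}
For every simple group $G$ of Table~\ref{tab:simple}, the regular unipotent
class $C$ satisfies $C^2=G$.
\end{corollary}

\begin{table}[ht]
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l}
G&\textrm{Conditions}\\
\hline
\SL_n(q)&q\geq3,\ \gcd(n,q-1)=1\\
\SU_{2m}(q)&q\geq3,\ \gcd(2m,q+1)=1\\
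{}^3D_4(q)&p\geq3\\
G_2(q),\ F_4(q)&p\geq5\\
E_6(q)&p\geq5,\ q\equiv2\bmod 3\\
{}^2E_6(q)&p\geq5,\ q\equiv1\bmod 3\\
E_8(q)&p\geq7
\end{array}
$$
\caption{Simple groups covered by the square of the regular unipotent class.}
\label{tab:simple}
\end{table}

We end with a translation into character theory. Let $\Irr_s(\widetilde G)$ be
the set of semisimple characters of $\widetilde G$, that is, of the
irreducible characters whose average on the regular unipotent elements is
non-zero. No condition on $p$ is needed here.

\begin{corollary}
Suppose that $q\geq3$. For every $g$ in the image of $G$ in $\widetilde G$,
one has
$$\sum_{\rho\in\Irr_s(\widetilde G)}\frac{\rho(g)}{\rho(1)}>0.$$
\end{corollary}

\begin{proof}
Let $l=\dim\Talg$, and let $\Xi$ be the class function of $\widetilde G$ equal
to $q^l$ on the regular unipotent elements and to $0$ elsewhere. Up to sign,
it is the Alvis--Curtis dual of the Gelfand--Graev character. By
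\cite[\S10]{DL} (see also~\cite[\S8.4]{Carter}), we have
$\Xi=\sum_{\rho\in\Irr_s(\widetilde G)}\varepsilon_\rho\rho$ with
$\varepsilon_\rho=\pm1$. Let $M(g)$ be the number of pairs of regular
unipotent elements of $\widetilde G$ with product $g$. The orthogonality
relations give
$$q^{2l}M(g)=\sum_{x\in\widetilde G}\Xi(x)\,\Xi(x^{-1}g)
=|\widetilde G|\sum_{\rho\in\Irr_s(\widetilde G)}\frac{\rho(g)}{\rho(1)}.$$
Clearly $M(1)>0$. If $g\neq1$, then $g$ is the image of a non-central element
of $G$, and $M(g)>0$ by Theorem~\ref{main}.
\end{proof}

\end{document}
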